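\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\db}[1]{[\hspace{-0.2ex}[{#1}]\hspace{-0.2ex}]}
\newcommand{\ind}[1]{\hspace{-0.6mm}\uparrow^{\hspace{-0.25mm}{#1}}}
\newcommand{\iso}{\cong}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ad}{\textnormal{Ad}}
\newcommand{\Out}{\textnormal{Out}}
\newcommand{\SL}{\textnormal{SL}}

\numberwithin{equation}{section}

\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corol}[equation]{Corollary}

\title{The Modular Isomorphism Problem for Pro-$p$ Groups with Sparse Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite $p$-group $P$. Roggenkamp and Scott
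\cite{RS} proved that every group basis of $\Z_pP$ consisting of units
of augmentation $1$ is conjugate to $P$. The proof of Weiss
\cite{Weiss} puts this in terms of vertices and sources: the bimodule
attached to such a basis has a twisted diagonal vertex and trivial
source. The modular isomorphism problem asks whether, over a field $k$
of characteristic $p$, the algebra $kP$ at least determines $P$ up to
isomorphism. It does so for abelian groups \cite{Deskins} and for
several other classes, mostly of small order or close to abelian (see
\cite{Margolis}). For $p=2$, however, Garc\'ia-Lucas, Margolis and del
R\'io \cite{GMR} found counterexamples.

MacQuarrie extended vertices and sources to profinite groups
\cite{Mac1}, and the Green correspondence to virtually pro-$p$ groups
\cite{Mac2}. A block theory has since been built on this work
\cite{FM,EM}. A basic question for the whole theory is how much of a
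pro-$p$ group $G$ can be recovered from its modules, that is, from the
algebra $k\db{G}$. We show that for several of the main families of
infinite pro-$p$ groups all of $G$ can be recovered. When the centre is
trivial, the conjugacy theorem of Roggenkamp and Scott itself holds in
characteristic $p$.

\begin{defn}
Let $G$ be a finitely generated pro-$p$ group. A closed subgroup $C$ is
\emph{sparse} in $G$ if it has infinite index and
$H^1(G,\F_p\db{G/C})=0$. The group $G$ has \emph{sparse centralizers}
if $C_G(x)$ is sparse for every non-central $x\in G$.
\end{defn}

In a $p$-adic analytic group, the sparse subgroups are those of
codimension at least two (Lemma \ref{analytic}). Here is the main
theorem. It makes no assumption on $H$, and $\varphi$ is not assumed to
be continuous.

\begin{theorem}\label{main}
Let $G$ be a finitely generated pro-$p$ group with sparse centralizers
and let $k$ be any field of characteristic $p$. Let $H$ be a profinite
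group and let $\varphi:k\db{H}\to k\db{G}$ be an isomorphism of
$k$-algebras. Then $H\iso G$.

If the centre of $G$ is trivial, then there is a unit $u$ of $k\db{G}$
such that $u^{-1}\varphi(H)u=G$.
\end{theorem}

\begin{theorem}\label{examples}
The following groups have sparse centralizers.
\begin{enumerate}
\item Every open pro-$p$ subgroup of $\mathbf{G}(F)$, where $F$ is a
finite extension of $\Q_p$ and $\mathbf{G}$ is a connected linear
algebraic group over $F$, provided that $\mathbf{G}$ is reductive or
$F\neq\Q_p$.
\item Every $p$-adic analytic pro-$p$ group with semisimple Lie algebra
and no non-trivial finite normal subgroup.
\item Every finitely generated weakly branch pro-$p$ group.
\item For $q$ a power of an odd prime $p$, every open subgroup of the
Nottingham group over $\F_q$, and every open pro-$p$ subgroup of
$\SL_n(\F_q\db{t})$.
\end{enumerate}
\end{theorem}

For example, a congruence subgroup or a pro-$p$ Iwahori subgroup of
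$\textnormal{GL}_n(F)$ is determined by its mod $p$ Iwasawa algebra.
Theorem \ref{main} also describes the equivalences between module
categories.

\begin{corol}\label{morita}
Let $G$ and $k$ be as in Theorem \ref{main} and let $H$ be a profinite
group.
\begin{enumerate}
\item If the $k$-algebras $k\db{G}$ and $k\db{H}$ are Morita
equivalent, or if $G$ and $H$ have $k$-linearly equivalent categories
of smooth representations, then $H\iso G$.
\item If $G$ has trivial centre, then every bimodule inducing a
$k$-linear Morita equivalence between $k\db{G}$ and $k\db{H}$ is
isomorphic to $k\ind{G\times H}_Q$, where $Q$ is the graph of an
isomorphism $H\to G$. Thus, for finite $k$, it has vertex $Q$ and
trivial source in the sense of \cite{Mac1}.
\item If $G$ has trivial centre, then the natural map
$\Out(G)\to\Out_k(k\db{G})$ is an isomorphism.
\end{enumerate}
\end{corol}

The proof of Theorem \ref{main} has two stages. A subgroup of index $p$
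in $H$ gives a derivation of $k\db{H}$, and the hypothesis on
centralizers leaves $k\db{G}$ with very few outer derivations. In
Section \ref{indexp} we use this to conjugate the algebra of the
subgroup onto the algebra of a subgroup of $G$. In Section
\ref{general} we repeat this step and pass to the limit. Theorem
\ref{examples} is proved in Section \ref{groups}.

Several ingredients have well-known ancestors. Lemma \ref{stalks}
replaces the centralizer decomposition of Hochschild cohomology
\cite[2.11]{Benson}. The centre of $k\db{G}$ was computed for
$p$-valued groups by Ardakov \cite{Ardakov}, and Lemma \ref{centre}
adapts the classical proof that $kP$ determines the centre of $P$ (see
\cite{Margolis}). Diagonalizable derivations of finite dimensional
algebras are studied in \cite{FGM,BR}. The operator $\nabla^p-\nabla$
below is the $p$-curvature familiar from Cartier descent, and Lemma
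\ref{normalizer} is in the spirit of Coleman \cite{Coleman}. The form
of Theorem \ref{main} resembles superrigidity for group von Neumann
algebras \cite{IPV}. We know of no earlier theorem of this kind for
completed group algebras in characteristic $p$.

We now fix notation. Throughout, $G$ is a topologically finitely
generated pro-$p$ group with centre $Z$, and $k$ is a discrete field of
characteristic $p$. We write $\Lambda=k\db{G}$ and $A=k\db{Z}$, and
$\m$ for the augmentation ideal of $\Lambda$. The rings $\Lambda$ and
$A$ are local. Subgroups of profinite groups are closed, and $\Phi$
denotes the Frattini subgroup.

Modules are pseudocompact \cite{Brumer}, that is, inverse limits of
finite dimensional discrete modules. Inverse limits of such modules are
exact. Continuous linear maps have closed images and commute with
filtered intersections of closed subspaces. A descending chain of
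non-empty closed affine subspaces has non-empty intersection.

Cohomology is continuous. A $1$-cocycle is determined by its values on
finitely many generators of $G$, so $H^0(G,-)$ and $H^1(G,-)$ take
pseudocompact values and commute with inverse limits. By Shapiro's
lemma,
\begin{equation}\label{limit}
H^i(G,k\db{G/C})\iso\varprojlim_V H^i(V,k)\qquad(i=0,1),
\end{equation}
where $V$ runs through the open subgroups containing $C$ and the maps
are corestrictions. For $i=0$ this vanishes precisely when $C$ has
infinite index. For $i=1$ the maps are dual to the transfers
$V/\Phi(V)\to V'/\Phi(V')$, so the vanishing does not depend on $k$.
Hence $C$ is sparse if and only if (\ref{limit}) vanishes for $i=0$ and
$i=1$.

A \emph{group basis} of $\Lambda$ is the image of a profinite group $H$
under a $k$-algebra isomorphism $k\db{H}\to\Lambda$. Such an $H$ is a
pro-$p$ group because $k\db{H}$ is local, and it is finitely generated
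because $\m/\m^2$ is finite dimensional. In both algebras the powers of
the maximal ideal therefore form a base at $0$, and the isomorphism is
a homeomorphism. We identify $H$ with its image, which lies in $1+\m$.

\section{The case of index $p$}\label{indexp}

Three lemmas prepare for the main step, which is Proposition
\ref{step}.

\begin{lemma}\label{open}
Let $U$ be an open subgroup of $G$. A subgroup $C$ is sparse in $G$ if
and only if $C\cap U$ is sparse in $U$. In particular, if $G$ has
sparse centralizers, then so has $U$, and $Z(U)=Z\cap U$.
\end{lemma}

\begin{proof}
We may assume that $C$ has infinite index. Put $M=k\db{G/C}$ and
$M'=k\db{G/(C\cap U)}$. By Shapiro's lemma,
$H^1(U,k\db{U/(C\cap U)})\iso H^1(G,M')$. The module $M'$ is induced
from the finite dimensional $C$-module $k[C/(C\cap U)]$, whose
composition factors are trivial. So $M'$ has a finite filtration with
all factors isomorphic to $M$.

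If $H^1(G,M)=0$, it follows that $H^1(G,M')=0$. Conversely, regard $M$
as the bottom term of the filtration. Since $H^0(G,M)=0$ we have
$H^0(G,M'/M)=0$, so $H^1(G,M)$ embeds in $H^1(G,M')$. For the last
claim, apply the first to $C_U(x)=C_G(x)\cap U$.
\end{proof}

\begin{lemma}\label{stalks}
Let $G$ act continuously on a profinite space $X$, let $Y$ be a closed
$G$-stable subset, and let $i\in\{0,1\}$. Suppose that
$H^i(G,k\db{G/G_x})=0$ for the stabilizer $G_x$ of every
$x\in X\setminus Y$. Then $H^i(G,k\db{Y})\to H^i(G,k\db{X})$ is
surjective.
\end{lemma}

\begin{proof}
For a closed $G$-stable subset $S$, let $T(S)$ be the image of
$H^i(G,k\db{S})$ in $T(X)=H^i(G,k\db{X})$. This is a closed subspace. A
partition of $X$ into clopen $G$-stable sets $S_j$ gives
$T(X)=\bigoplus T(S_j)$. Every closed $G$-stable $S$ is the
intersection of its clopen $G$-stable neighbourhoods $S'$. As $H^i$
commutes with inverse limits, $T(S)=\bigcap T(S')$.

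Let $\ell$ be a continuous linear form on $T(X)$ that vanishes on
$T(Y)$. It also vanishes on $T(Gx)=0$ for each $x\notin Y$. Since
$\ell$ commutes with filtered intersections, each point of $X$ has a
clopen $G$-stable neighbourhood $S'$ with $\ell(T(S'))=0$. Finitely
many of these cover $X$, and after shrinking them we may assume they
are disjoint. So $\ell=0$, and therefore $T(Y)=T(X)$.
\end{proof}

\begin{lemma}\label{centre}
Suppose that every non-central conjugacy class of $G$ is infinite.
\begin{enumerate}
\item The centralizer in $\Lambda$ of any open subgroup of $G$ is $A$.
\item No non-zero element of $A$ is a sum of commutators $xy-yx$ with
$x,y\in\Lambda$.
\item If $H$ is a group basis of $\Lambda$, then every non-central
conjugacy class of $H$ is infinite, and $k\db{Z(H)}=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, apply Lemma \ref{stalks} with $i=0$ to the open
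subgroup, acting by conjugation on $X=G$, with $Y=Z$.

For the second, let $\overline{G}$ be the profinite space of conjugacy
classes of $G$. The natural map $\Lambda\to k\db{\overline{G}}$ kills
all commutators. It is injective on $A$ because $Z\to\overline{G}$ is
injective.

Finally, suppose that $x\in H$ has a finite non-central conjugacy
class. The size of the class is divisible by $p$, so the class sum is a
sum of commutators $hxh^{-1}-x$. The class sum is also a non-zero
central element of $\Lambda$, which contradicts the first two claims.
We may therefore apply the first claim to $H$, and it shows that the
centre $A$ of $\Lambda$ equals $k\db{Z(H)}$.
\end{proof}

\begin{prop}\label{step}
Suppose that $k$ is algebraically closed and that $G$ has sparse
centralizers. Let $H$ be a group basis of $\Lambda$, and let $H_1$ be
an open subgroup of index $p$ in $H$ containing $Z(H)$. Then there are
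a unit $u$ of $\Lambda$ and an open subgroup $G_1$ of index $p$ in $G$,
containing $Z$, such that
$$u^{-1}k\db{H_1}u=k\db{G_1}.$$
\end{prop}

\begin{proof}
Choose a homomorphism $\lambda:H\to\F_p$ with kernel $H_1$, and let $D$
be the continuous derivation of $\Lambda=k\db{H}$ with
$D(h)=\lambda(h)h$ for $h\in H$. Then $D^p=D$ and $\ker D=k\db{H_1}$.
By Lemma \ref{centre} we have $D(A)=0$.

The map $g\mapsto D(g)g^{-1}$ is a continuous $1$-cocycle of $G$ with
values in $\Lambda$, on which $G$ acts by conjugation. By Lemma
\ref{stalks} with $i=1$, $X=G$ and $Y=Z$, it is cohomologous to a
cocycle with values in $A$. So there are $a\in\Lambda$ and a continuous
homomorphism $\mu$ from $G$ to the additive group of $A$ such that
$$D(g)=\mu(g)g+ag-ga\qquad(g\in G).$$
Let $E$ be the derivation given by $E(y)=D(y)-ay+ya$. Then
$E(g)=\mu(g)g$ and $E(A)=0$, and hence $E^p(g)=\mu(g)^pg$.

Define an $A$-linear operator $\nabla$ on $\Lambda$ by
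$\nabla(y)=D(y)+ya=E(y)+ay$. For $x,y\in\Lambda$ we have
\begin{equation}\label{leibniz}
\nabla(xy)=D(x)y+x\nabla(y)=\nabla(x)y+xE(y).
\end{equation}
By the binomial theorem, the same identities hold with $\nabla,D,E$
replaced by their $p$th powers. So $\psi=\nabla^p-\nabla$ satisfies
$$\psi(xy)=x\psi(y)=\psi(x)y+x(E^p-E)(y).$$
Put $c=\psi(1)$. The first identity gives $\psi(x)=xc$ for all $x$, and
the second, with $x=1$ and $y=g$, gives
$$gcg^{-1}-c=\mu(g)^p-\mu(g)\qquad(g\in G).$$
The left side is a commutator and the right side lies in $A$, so both
vanish by Lemma \ref{centre}. Thus $c\in A$. Also
$\prod_{j\in\F_p}(\mu(g)-j)=0$ in the local ring $A$, where at most one
factor is a non-unit. So $\mu$ takes values in $\F_p$. Putting
$G_1=\ker\mu$, we get $\ker E=k\db{G_1}$, and $Z\leq G_1$ because
$E(A)=0$.

Write $c=c_0+c_1$ with $c_0\in k$ and $c_1\in\m\cap A$. Choose
$z_0\in k$ with $z_0^p-z_0=-c_0$, and set
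$z=z_0+\sum_{n\geq0}c_1^{p^n}\in A$. Then $z^p-z=-c$. Replacing $a$ by
$a+z$ leaves $E$ unchanged and replaces $\nabla$ by $\nabla+z$. We may
therefore assume that $\nabla^p=\nabla$.

Now $\Lambda$ is the direct sum of the eigenspaces of $\nabla$, and one
of these is not contained in $\m$. So there is a unit $u$ with
$\nabla(u)=ju$ for some $j\in\F_p$. Given $x\in\Lambda$, put
$y=u^{-1}xu$, and apply (\ref{leibniz}) to $xu=uy$. This gives
$$D(x)u+jxu=juy+uE(y),$$
that is, $u^{-1}D(x)u=E(u^{-1}xu)$. Hence $u^{-1}(\ker D)u=\ker E$.
Finally $E\neq0$ because $D\neq0$, so $G_1$ has index $p$.
\end{proof}

\section{The general case}\label{general}

Proposition \ref{step} locates subalgebras. The next lemma lets us
locate group elements.

\begin{lemma}\label{normalizer}
Suppose that every non-central conjugacy class of $G$ is infinite, and
let $U$ be an open normal subgroup of $G$ containing $Z$. If $v$ is a
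unit of $\Lambda$ with $vk\db{U}v^{-1}=k\db{U}$, then $v\in k\db{gU}$
for some $g\in G$.
\end{lemma}

\begin{proof}
Write $v=\sum v_g$ according to the decomposition
$\Lambda=\bigoplus_{g\in G/U}k\db{gU}$ of $k\db{U}$-bimodules. For
$y\in k\db{U}$ put $\sigma(y)=vyv^{-1}$. Comparing components in
$vy=\sigma(y)v$ gives $v_gy=\sigma(y)v_g$ for every $g$.

Some $v_g$ lies outside $\m$. It is then a unit, with inverse in
$k\db{g^{-1}U}$. For every $g'$, the element $v_g^{-1}v_{g'}$ of
$k\db{g^{-1}g'U}$ commutes with $U$, so by Lemma \ref{centre} it lies
in $A\subseteq k\db{U}$. Thus $v_{g'}=0$ unless $g'U=gU$.
\end{proof}

From now on $B=A\cap(1+\m)$ denotes the group of central units of
augmentation $1$.

\begin{prop}\label{conjugate}
Suppose that $k$ is algebraically closed and that $G$ has sparse
centralizers. For every group basis $H$ of $\Lambda$ there is
$u\in1+\m$ such that $B\cdot u^{-1}Hu=B\cdot G$.
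\end{prop}

\begin{proof}
Choose a finite or infinite chain $H=H_0>H_1>\cdots$ of open normal
subgroups of $H$, each of index $p$ in the previous one, with
intersection $Z(H)$. By Lemma \ref{centre}, $Z(H_n)=Z(H)$ for all $n$.

We construct units $w_n$ and open subgroups $G_n\geq Z$ with
$w_n^{-1}k\db{H_n}w_n=k\db{G_n}$, starting from $w_0=1$ and $G_0=G$.
Suppose that $w_n$ and $G_n$ have been found. The group $G_n$ has
sparse centralizers and centre $Z$ by Lemma \ref{open}, and
$w_n^{-1}H_nw_n$ is a group basis of $k\db{G_n}$. Applying Proposition
\ref{step} to the subgroup $w_n^{-1}H_{n+1}w_n$, we obtain
$G_{n+1}<G_n$ and a unit $u_n$ of $k\db{G_n}$ such that
$w_{n+1}=w_nu_n$ has the required property.

The sets $w_nk\db{G_n}\cap(1+\m)$ form a descending chain of non-empty
closed affine subspaces. Let $u$ lie in all of them. For each $n$, the
element $w_n^{-1}u$ is a unit of $k\db{G_n}$. So after replacing $H$ by
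$u^{-1}Hu$ we have
$$k\db{H_n}=k\db{G_n}\qquad\text{for all }n.$$
Taking intersections gives $k\db{\bigcap G_n}=k\db{Z(H)}=A$, so that
$\bigcap G_n=Z$.

The left ideal of $\Lambda$ generated by $\m\cap k\db{G_n}$ is the
kernel of $\Lambda\to k[H/H_n]$, so it is two-sided. It annihilates the
generator $1G_n$ of the module $k[G/G_n]$, and hence the whole module.
Therefore $G_n$ is normal in $G$.

Let $h\in H$. It normalizes each $k\db{G_n}=k\db{H_n}$, so by Lemma
\ref{normalizer} it lies in $k\db{g_nG_n}$ for some $g_n\in G$. The
cosets $g_nG_n$ are nested and intersect in a coset $gZ$. Thus
$h\in k\db{gZ}=Ag$, and comparing augmentations gives $h\in Bg$. So
$H\leq BG$. By Lemma \ref{centre} we may also apply Lemma
\ref{normalizer} with $H$ in place of $G$, and the same argument gives
$G\leq BH$.
\end{proof}

If $Z=1$ then $B=1$, and the two groups coincide. In general one more
argument is needed.

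\begin{lemma}\label{cancel}
Suppose that $G$ has sparse centralizers, and let $H$ be a group basis
of $\Lambda$ with $BH=BG$. Then $H\iso G$.
\end{lemma}

\begin{proof}
We first check that $Z$ is a pure subgroup of the abelian group $B$.
Every $p^r$th power in $A$ lies in $k\db{Z^{p^r}}$, so
$Z\cap B^{p^r}=Z^{p^r}$. Moreover $Z$ is divisible by all integers
prime to $p$. This gives purity. Compact abelian groups are
pure-injective \cite[Theorem 2]{Warfield}, so there is an abstract
retraction $\rho:B\to Z$. Since $B\cap G=Z$, the rule
$bg\mapsto\rho(b)g$ defines a homomorphism $BG\to G$ that induces the
identity modulo $B$. As $A=k\db{Z(H)}$, there is a similar homomorphism
$BH\to H$.

Restricting these gives homomorphisms $f:G\to H$ and $f':H\to G$, such
that $f'f$ and $ff'$ induce the identity on $G/Z$ and $H/Z(H)$
respectively. They are continuous, as is every homomorphism from a
finitely generated pro-$p$ group to a profinite group
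\cite[1.21]{DDMS}.

The group $G$ has a base of fully invariant open subgroups, so the
powers $(f'f)^{n!}$ converge to an idempotent endomorphism of $G$. Its
kernel $K$ is central, and hence $G=G_0\times K$, where $G_0$ is its
image. In the same way $ff'$ gives $H=H_0\times K'$ with $K'$ central.
The map $f$ intertwines the two idempotents, and so does $f'$. Thus
$f(G_0)\leq H_0$ and $f'(H_0)\leq G_0$. The composites $f'f$ and $ff'$
are bijective on $G_0$ and $H_0$, because their $n!$th powers converge
to the identity there. Hence $G_0\iso H_0$.

The quotient of $\Lambda$ by the closed ideal generated by all
commutators and all $p^n$th powers of elements of $\m$ is the group
algebra of $G/[G,G]G^{p^n}$. It is equally the group algebra of
$H/[H,H]H^{p^n}$, so these two groups have the same order. As
$G_0\iso H_0$, we get $|K:K^{p^n}|=|K':K'^{\,p^n}|$ for all $n$. These
numbers determine a finitely generated abelian pro-$p$ group, so
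$K\iso K'$ and $G\iso H$.
\end{proof}

The main theorem and its corollary now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Identify $H$ with $\varphi(H)$, and let $\bar k$ be an algebraic
closure of $k$. We have
$\bar k\db{G}=\varprojlim_n\bar k\otimes_k\Lambda/\m^n$, and likewise
for $H$. So $H$ is also a group basis of $\bar k\db{G}$. Proposition
\ref{conjugate} and Lemma \ref{cancel}, applied over $\bar k$, give
$H\iso G$.

Suppose that $Z=1$. Proposition \ref{conjugate} then gives
$\bar u\in\bar k\db{G}$ of augmentation $1$ and an isomorphism
$\alpha:H\to G$ with $h\bar u=\bar u\alpha(h)$ for all $h\in H$. A
$k$-linear map $\bar k\to k$ fixing $1$ induces a homomorphism of
$\Lambda$-bimodules $\bar k\db{G}\to\Lambda$. The image $u$ of $\bar u$
has augmentation $1$, so it is a unit, and $hu=u\alpha(h)$ for all
$h\in H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{morita}]
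\begin{enumerate}
\item Finitely generated projective modules over the local ring
$\Lambda$ are free, so an algebra Morita equivalent to $\Lambda$ is a
matrix algebra $M_n(\Lambda)$. Since $k\db{H}$ has a one-dimensional
module, $n=1$ and Theorem \ref{main} applies.

If instead the smooth categories are equivalent, then $H$ has only one
simple smooth representation, so it is a pro-$p$ group. For a pro-$p$
group, the injective hull of the trivial representation is the space of
locally constant $k$-valued functions on the group. Its endomorphism
algebra is the completed group algebra. So again $k\db{H}\iso\Lambda$.

\item By the first part, the bimodule is $M=\Lambda$ with right action
through an isomorphism $\varphi:k\db{H}\to\Lambda$. Write
$u^{-1}\varphi(h)u=\alpha(h)$ as in Theorem \ref{main}. Then $u^{-1}$
generates $M$ freely as a left $\Lambda$-module and is fixed by
$Q=\{(\alpha(h),h)\,|\,h\in H\}$. So $M\iso k\ind{G\times H}_Q$.

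Suppose that $M$ is projective relative to a subgroup $R$ of $Q$. For
each open normal subgroup $N$ of $G\times H$, the module of
$N$-coinvariants $k[(G\times H)/QN]$ is then projective relative to
$RN$. As a module for the finite $p$-group $(G\times H)/N$ it has
vertex $QN/N$. So $RN=QN$ for all $N$, and $R=Q$.

\item Surjectivity is Theorem \ref{main} with $H=G$. If a unit $v$
normalizes $G$, then it normalizes $k\db{U}$ for every open
characteristic subgroup $U$. By Lemma \ref{normalizer}, $v$ is a scalar
multiple of an element of $G$. This gives injectivity.\qedhere
\end{enumerate}
\end{proof}

\section{Groups with sparse centralizers}\label{groups}

We need three ways of recognizing a sparse subgroup. For the first we
use the following results of Lazard and Serre
\cite[V.2.5.8]{Lazard}, \cite{Serre65}, \cite[I.4.5]{SerreGC}. A
torsion-free $p$-adic analytic pro-$p$ group $V$ of dimension $d$ has
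cohomological dimension $d$. The space $H^d(V,\F_p)$ is
one-dimensional, and cup product into it is a perfect pairing.
Corestriction from an open subgroup is an isomorphism in degree $d$.

\begin{lemma}\label{analytic}
If $G$ is $p$-adic analytic, then a subgroup $C$ is sparse if and only
if $\dim C\leq\dim G-2$.
\end{lemma}

\begin{proof}
By Lemma \ref{open} we may assume that $G$ is torsion-free, say of
dimension $d$. By the projection formula, corestriction in degree $1$
between open subgroups is dual to restriction in degree $d-1$. So by
(\ref{limit}), the space $H^1(G,\F_p\db{G/C})$ is dual to
$$\varinjlim_V H^{d-1}(V,\F_p)=H^{d-1}(C,\F_p).$$
This is zero if $\dim C\leq d-2$ and non-zero if $\dim C=d-1$. If
$\dim C=d$, then $C$ is open.
\end{proof}

Below, we call the transfer from a pro-$p$ group $K'$ to an open
subgroup $K''$ \emph{trivial} if the induced map $K'\to K''/\Phi(K'')$
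is trivial. Equivalently, the corestriction
$H^1(K'',\F_p)\to H^1(K',\F_p)$ is zero. The transfer to any smaller
open subgroup is then trivial too.

\begin{lemma}\label{criterion}
Let $C$ be a subgroup of $G$. Suppose that for each open subgroup
$V\geq C$ there are a normal subgroup $N$ of $G$ and open subgroups
$V',V''$ with
$$C\leq V''\leq V'\lneq NV''\leq V,$$
such that the transfer from $N\cap V'$ to $N\cap V''$ is trivial. Then
$C$ is sparse.
\end{lemma}

\begin{proof}
Since $V'\neq V$ for every $V$, the subgroup $C$ is not open. By
(\ref{limit}) it suffices to show that the corestriction
$H^1(V'',\F_p)\to H^1(V,\F_p)$ is zero.

Let $\mu\in H^1(V'',\F_p)$ and let $\mu'$ be its corestriction to $V'$.
We have $V'=(N\cap V')V''$. By the Mackey formula, the restriction of
$\mu'$ to $N\cap V'$ is a corestriction from $N\cap V''$, so it is
zero. Thus $\mu'$ factors through $V'/(N\cap V')\iso NV'/N$, and hence
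extends to $NV'$. Its corestriction to $NV'$ is $|NV':V'|$ times this
extension, which is zero.
\end{proof}

\begin{lemma}\label{filtered}
Suppose that $G$ has a descending base of open normal subgroups
$\Gamma_m$, defined for all large $m$, such that
$$[\Gamma_a,\Gamma_b]\leq\Gamma_{a+b},\qquad
\Gamma_{2m+1}\leq\Phi(\Gamma_m)\leq\Gamma_{2m}.$$
If $|\Gamma_mC:\Gamma_{2m}C|\to\infty$, then $C$ is sparse.
\end{lemma}

\begin{proof}
Given an open subgroup $V\geq C$, choose $m$ with $\Gamma_m\leq V$ and
$|\Gamma_mC:\Gamma_{2m}C|\geq p^6$. Put $N=\Gamma_m$ and
$V''=\Gamma_{2m}C$, and let $V'$ be a maximal subgroup of $NV''$
containing $V''$. Write $K'=N\cap V'$ and $K''=N\cap V''$. Since
$\Gamma_{2m}\leq K''$, the subgroup $K''$ is normal in $K'$, and
$K'/K''$ is elementary abelian of rank at least $5$.

The group $K'/K''$ acts on $M=K''/\Phi(K'')$, which we write
additively. Any product of four operators $t-1$ with $t\in K'$
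annihilates $M$. Indeed, a commutator of length five in $\Gamma_m$ lies
in
$$\Gamma_{5m}\leq\Gamma_{4m+1}\leq\Phi(\Gamma_{2m})\leq\Phi(K'').$$
Let $g\in K'$ and let $e$ be the order of $gK''$. Choose
$t_1,\ldots,t_s\in K'$ giving a basis of $K'/\langle g\rangle K''$, so
that $s\geq4$. The transfer of $g$ to $M$ is
$$\prod_{i=1}^s(1+t_i+\cdots+t_i^{p-1})\cdot g^e
=\prod_{i=1}^s(t_i-1)^{p-1}\cdot g^e=0,$$
and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
\emph{Parts 1 and 2.} The Lie algebra of $C_G(x)$ is the kernel of
$\Ad(x)-1$. By Lemma \ref{analytic}, we must show that this operator
has rank at least $2$ over $\Q_p$ whenever $x\notin Z$. It is non-zero:
in Part 1 the kernel of $\Ad$ is central in $\mathbf{G}(F)$, and in
Part 2 it is a finite normal subgroup of $G$, hence trivial. If
$F\neq\Q_p$ we are done, because $\Ad(x)-1$ is $F$-linear.

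In the remaining cases $\Ad(x)$ induces a non-trivial automorphism
$\sigma$ of a semisimple Lie algebra $\mathfrak{s}$ over $\Q_p$.
Suppose that $\sigma-1$ has rank $1$. Since $\sigma$ preserves the
Killing form, it is the reflection in a non-isotropic vector $v$. Then
$\mathfrak{s}=\mathfrak{s}^\sigma\oplus\Q_pv$, and
$[\mathfrak{s}^\sigma,v]$ lies in the $(-1)$-eigenspace $\Q_pv$. So
$\Q_pv$ is an ideal of $\mathfrak{s}$, which is impossible.

\emph{Part 3.} Here $G$ is a closed group of automorphisms of a locally
finite rooted tree. For every vertex $v$, the subgroup $R_v$ of
elements acting trivially outside the subtree below $v$ is infinite.
Let $x\neq1$, and choose a vertex $v$ moved by $x$. Take distinct
vertices $v_1,v_2$ below $v$ on the same level, and let $U$ be the
pointwise stabilizer of that level. The groups $R_i=R_{v_i}$ are normal
in $U$ and generate their direct product. An element of $R_1\times R_2$
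that commutes with $x$ is supported both below $v$ and below $xv$, so
it is trivial. By Lemma \ref{open}, it suffices to show that $C=C_U(x)$
is sparse in $U$.

Let $V\geq C$ be open in $U$. Choose open normal subgroups
$U_0>U_1>U_2$ of $U$ inside $V$ such that
$R_i\cap U_0>R_i\cap U_1>R_i\cap U_2$, with strict inclusions, for
$i=1,2$. Put
$$N_j=(R_1\cap U_j)\times(R_2\cap U_j),\qquad N=N_0.$$
Since $N\cap C=1$ and $N_2$ is open in $N$, there is an open subgroup
$V''$ between $C$ and $V$ with $N\cap V''\leq N_2$. Let $V'=N_1V''$.
Then $N\cap V'=N_1\neq N$, so $V'\lneq NV''$.

Let $a\in R_1\cap U_1$. Its transfer from $N_1$ to
$(R_1\cap U_1)\times(R_2\cap U_2)$ is $a^n$, where
$n=|R_2\cap U_1:R_2\cap U_2|$ is divisible by $p$. So the transfer of
$a$ to $N_2/\Phi(N_2)$ is trivial. By symmetry the same holds for
$a\in R_2\cap U_1$. Thus the transfer from $N_1$ to $N\cap V''$ is
trivial, and Lemma \ref{criterion} applies.

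\emph{Part 4.} For the Nottingham group it suffices, by Lemma
\ref{open}, to treat the whole group. Let $\Gamma_m$ consist of the
substitutions $t\mapsto t+O(t^{m+1})$. Then $\Gamma_m/\Gamma_{2m}$ is
elementary abelian. The commutator of $t+\alpha t^{a+1}+\cdots$ and
$t+\beta t^{b+1}+\cdots$ is
$$t\pm(a-b)\alpha\beta\,t^{a+b+1}+\cdots$$
(see \cite{Camina}). As $p$ is odd, every $j\geq2m+1$ can be written as
$a+b$ with $a\in\{m,m+1\}$, $b\geq m$ and $a\not\equiv b\pmod p$. Hence
$\Gamma_{2m+1}\leq\Phi(\Gamma_m)$. Now let
$x\in\Gamma_a\setminus\Gamma_{a+1}$ and $C=C_G(x)$. The same formula
shows that $C\cap\Gamma_b\leq\Gamma_{b+1}$, and so
$\Gamma_bC\neq\Gamma_{b+1}C$, whenever $b\not\equiv a\pmod p$. Thus
Lemma \ref{filtered} applies.

For $G\leq\SL_n(\F_q\db{t})$, let $\Gamma_m$ be the congruence subgroup
of level $t^m$. Again $\Gamma_m/\Gamma_{2m}$ is elementary abelian. We
have $\Gamma_m/\Gamma_{m+1}\iso\mathfrak{sl}_n(\F_q)$, and commutators
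induce the Lie bracket. This Lie algebra is perfect because $p$ is odd,
so $\Phi(\Gamma_m)=\Gamma_{2m}$. A non-central $x\in G$ can be written
as $\zeta+t^ax_0$, where $\zeta\in\F_q\db{t}$ and the matrix $x_0$ is
non-scalar modulo $t$. If $1+t^by\in\Gamma_b$ commutes with $x$, then
$y$ commutes with $x_0$. The reduction of $y$ therefore lies in a fixed
proper subspace of $\mathfrak{sl}_n(\F_q)$. So
$\Gamma_bC_G(x)\neq\Gamma_{b+1}C_G(x)$ for all large $b$, and Lemma
\ref{filtered} applies.

In both cases $\Phi(\Gamma_m)$ is open, so these groups are indeed
finitely generated.
\end{proof}

We close with the limits of Theorem \ref{main}. Some hypothesis is
needed for its first assertion, by the finite examples of \cite{GMR}.
For the second assertion, codimension two cannot be weakened to
codimension one. To see this, let
$G=\langle x\rangle\rtimes\langle y\rangle\iso\Z_p\rtimes\Z_p$ with
$yxy^{-1}=x^{1+p^2}$. The centralizer of every non-trivial element has
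codimension one. For $\alpha\in k\setminus\F_p$, the assignment
$$x\mapsto x,\qquad y\mapsto(1+\alpha(x-1))y$$
defines a continuous endomorphism $\varphi$ of $\Lambda$. It is
bijective on $\m/\m^2$, so it is an automorphism. Its matrix on
$\m/\m^2$ has the entry $\alpha$, whereas inner automorphisms act
trivially there and automorphisms of $G$ act by matrices over $\F_p$.
So $\varphi(G)$ is not conjugate to $G$.

Finally, the proof depends on a supply of normal subgroups of index
$p$. It does not cover groups that are only virtually pro-$p$, such as
$\SL_n(\Z_p)$, and we do not know whether Theorem \ref{main} extends to
them.

\end{document}
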